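\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{prpB}{Proposition 2}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\GM}{\Sigma^7_{\mathrm{GM}}}
\newcommand{\mml}{\langle\mkern-3mu\langle}
\newcommand{\mmr}{\rangle\mkern-3mu\rangle}
\newcommand{\abs}[1]{\vert #1\vert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A coboundary for the generalized Gromoll-Meyer spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
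We give a short proof of the theorem of Dur\'an, P\"uttmann and Rigas
that the $n$-th generalized Gromoll-Meyer sphere represents $n$ in
$\Theta_7\approx\Z_{28}$. Replacing the octonionic power $u^n$ by a
polynomial with $n$ simple real roots yields a spin coboundary, and each
root contributes $\frac{1}{28}$ to the Eells-Kuiper invariant.
No metric, no gluing map and no prior knowledge of the case $n=1$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note determines the differentiable structure of the generalized
Gromoll-Meyer spheres directly from their defining equation.
After Milnor's discovery of exotic $7$-spheres \cite{milnor}, Kervaire and
Milnor \cite{kervaire} showed that the group $\Theta_7$ of oriented homotopy
$7$-spheres is cyclic of order $28$. Its elements are distinguished by the
invariant of Eells and Kuiper \cite{eells}: if a homotopy $7$-sphere $\Sigma$
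is the oriented boundary of a compact spin manifold $X$, then
\begin{gather}
\label{ek}
  \mu(\Sigma) = \frac{p_1^2[X] - 4\sign(X)}{896} \;\in\; \Q/\Z
\end{gather}
does not depend on $X$, and $28\mu:\Theta_7\to\Z_{28}$ is an isomorphism.
Here $p_1^2[X]$ is formed by means of the isomorphism
$H^4(X,\Sigma;\R)\approx H^4(X;\R)$. We use $28\mu$ to number the elements
of $\Theta_7$. Apart from textbook topology, this classification is the only
result that enters our proof.

In 1974 Gromoll and Meyer \cite{meyer} obtained an exotic sphere $\GM$ as a
quotient of $\Syp(2)$. Dur\'an, P\"uttmann and Rigas \cite{dpr} placed it in
the following family. Write $\mml u,v\mmr = \bar u_1v_1+\bar u_2v_2$ for
$u,v\in\H^2$, and regard $\H^2$ as the octonions with the product
\begin{gather*}
  (a,b)(c,d) = (ac-\bar d b,\; da+b\bar c).
\end{gather*}
Real numbers $t$ are identified with the points $(t,0)$. For $n\in\Z$ let
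$\rho_n:\Sph^7\to\Sph^7$ be the power map $u\mapsto u^n$. Thus
$\rho_n(\cos t+\xi\sin t)=\cos nt+\xi\sin nt$ for unit vectors
$\xi\in\Imag\H\times\H$. The unit quaternions act freely on
$\H^2\times\Sph^7$ by
\begin{gather*}
  q\star(u,v) = (qu\bar q,\, qv),
\end{gather*}
where $q$ and $\bar q$ multiply both quaternionic components. The generalized
Gromoll-Meyer spheres are the orbit spaces
\begin{gather*}
  \Sigma^7_n = \bigl\{(u,v)\in\Sph^7\times\Sph^7 \;\big\vert\;
     \mml\rho_n(u),v\mmr = 0\bigr\}\big/\,\Sph^3,
\end{gather*}
and $\Sigma^7_1=\GM$. The equation orients all $\Sigma^7_n$ simultaneously,
up to one common sign that is fixed in section\,\ref{quot}.

\begin{thmA}[Dur\'an, P\"uttmann, Rigas]
For every $n\in\Z$ the manifold $\Sigma^7_n$ is a homotopy sphere with
$\mu(\Sigma^7_n)=\frac{n}{28}$. In other words, $\GM$ generates
$\Theta_7\approx\Z_{28}$ and $\Sigma^7_n$ represents $n$ times this generator.
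\end{thmA}

The proof in \cite{dpr} is Riemannian. It equips $\Sigma^7_n$ with a metric
that has wiedersehen points, computes the geodesics through such a point, and
recognizes $\Sigma^7_n$ as two disks glued by the $n$-th power of a
diffeomorphism $\sigma$ of $\Sph^6$. That $\sigma$ generates $\Theta_7$ is
taken from Dur\'an \cite{duran} and rests on the identification of $\GM$ with
a Milnor sphere in \cite{meyer}. The gluing step has since been recast in
terms of equivariant clutching functions \cite{duranrigas,speranca,cavenaghi};
see \cite[Lemma\,2.1]{galaz} and \cite[section\,2]{hly} for concise recent
accounts. This route still requires equivariant trivializations over two
disks, the passage from clutching functions to connected sums, and the class
of $\GM$ as a separate input.

We do not decompose $\Sigma^7_n$ at all. Instead we let $u$ range over the
disk $D^8$ and split the $n$-fold root of $u^n$ into $n$ simple real roots.
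The same equation then defines an $8$-manifold that contains one $4$-sphere
for each root.

\begin{prpB}
For $n\ge 0$ the manifold $\Sigma^7_n$ bounds a compact spin manifold $X^8_n$
such that $H_4(X^8_n;\R)$ has a basis of $n$ disjoint embedded $4$-spheres.
Each of them has self-intersection number $1$, and $p_1(X^8_n)$ takes the
value $\pm 6$ on it.
\end{prpB}

Formula (\ref{ek}) now gives $(36n-4n)/896=n/28$. The results of \cite{dpr}
on geodesics and on equivariant homeomorphism types are not treated here.

\smallskip

Several ingredients come from earlier work. Lemma\,\ref{conn} exploits the
fact that two fibrations have a fiber in common; this was used in
\cite{duran} and \cite{dpr} to lift geodesics. Pull-backs of the
Gromoll-Meyer construction by general equivariant maps are due to
Speran\c{c}a \cite{speranca}. The projection of $\GM$ to $\Sph^4$ is from
\cite{meyer}, and for $n=1$ our final computation is the one for Milnor's
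disk bundles in \cite{milnor,eells}. Splitting a degenerate zero into simple
ones is a familiar device of singularity theory. Spin coboundaries for
related quotients in dimensions $11,15,\ldots$ appear in \cite{dhz,galaz};
they are built from mapping cylinders of semifree actions and differ from ours.

\bigskip

\section{The $\star$-quotients of equivariant maps}
\label{quot}

Let $\Sph^4=\Sph^7/\Sph^3$ be the orbit space of the action $v\mapsto qv$.
We work with the two vector bundles
\begin{gather*}
  V = (\H^2\times\Sph^7)/\Sph^3 \qquad\text{and}\qquad
  L = (\H\times\Sph^7)/\Sph^3
\end{gather*}
over $\Sph^4$, where $\Sph^3$ acts by $\star$ and by $(h,v)\mapsto(qh,qv)$,
respectively. Let $\pi:V\to\Sph^4$ be the projection. Since
$\mml qu\bar q,qv\mmr = q\mml u,v\mmr$, there is a bundle map
\begin{gather*}
  \varphi: V\to L,\quad [u,v]\mapsto[\mml u,v\mmr,v].
\end{gather*}
It is surjective because $\mml v\bar h,v\mmr=h$. Its kernel $N$ has rank $4$.

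\begin{lem}
\label{pont}
$p_1(V)-p_1(L)$ is $\pm6$ times a generator of $H^4(\Sph^4;\Z)$.
\end{lem}

\begin{proof}
Right multiplication by $i$ makes $L$ a complex bundle of rank $2$. Its sphere
bundle is $\Sph^7$, so $c=c_2(L)$ is a generator, and $p_1(L)=-2c$. We have
$V=\R^2\oplus A\oplus A$, where $A$ is associated with the adjoint
representation on $\Imag\H$. The Chern roots of
$A\otimes\C=\mathrm{Sym}^2L$ are $0$ and twice those of $L$. Hence
$p_1(A)=-c_2(A\otimes\C)=-4c$ and $p_1(V)-p_1(L)=-8c+2c=-6c$.
\end{proof}

Let $Y\subset\H^2$ be a submanifold, possibly with boundary, that is
invariant under $u\mapsto qu\bar q$. Call a smooth map $F:Y\to\H^2$
\emph{equivariant} if $F(qu\bar q)=qF(u)\bar q$. For such a map set
\begin{gather*}
  E(F)=\bigl\{(u,v)\in Y\times\Sph^7\;\big\vert\;\mml F(u),v\mmr=0\bigr\},
  \qquad Q(F)=E(F)/\Sph^3.
\end{gather*}
Then $Q(F)$ is the zero set of the section $s_F[u,v]=\varphi[F(u),v]$ of
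$\pi^{\ast}L$ over $(Y\times\Sph^7)/\Sph^3\subset V$. The formula for the
octonion product shows that $u\mapsto qu\bar q$ is an automorphism.
Hence all real polynomials in $u$ and all $\rho_n$ are equivariant, and
$\Sigma^7_n=Q(\rho_n)$.

\begin{lem}
\label{conn}
Suppose that $F$ has no zeros. Then $s_F$ is transverse to the zero section.
If moreover $Y$ is $6$-connected, $1\in Y$ and $F(1)=1$, then $Q(F)$ is
$6$-connected.
\end{lem}

\begin{proof}
For $(u,v)\in E(F)$ the vectors $F(u)h$ with $h\in\H$ are tangent to $\Sph^7$
at $v$, and $\mml F(u),F(u)h\mmr=\abs{F(u)}^2h$. This proves transversality.

The space $E=E(F)$ carries two fibrations with fiber $\Sph^3$: the orbit map
$E\to Q(F)$, and the projection $E\to Y$, which is the pull-back of
$\Syp(2)\to\Sph^7$ by $F/\abs{F}$. In particular, $E$ and $Q(F)$ are path
connected. The fiber of $E\to Y$ over $1$ is
\begin{gather*}
  O=\bigl\{\bigl(1,(0,q)\bigr)\;\big\vert\; q\in\Sph^3\bigr\},
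\end{gather*}
and this is a $\star$-orbit. Thus $O$ is a fiber of both fibrations, and the
two projections induce bijections
$\pi_k(Q(F))\approx\pi_k(E,O)\approx\pi_k(Y)$ for all $k\ge1$.
\end{proof}

\begin{cor}
\label{sphere}
Every $\Sigma^7_n$ is a homotopy sphere, and $N$ has Euler number $\pm1$.
\end{cor}

\begin{proof}
By Lemma\,\ref{conn}, $\Sigma^7_n$ is a closed $6$-connected $7$-manifold.
The unit sphere bundle of $N$ is $\Sigma^7_1$ by definition, so the second
claim follows from the Gysin sequence.
\end{proof}

We fix orientations of the bundles $V$ and $L$, orient $N$ by
$N\oplus L\approx V$, and orient $\Sph^4$ so that the Euler number of $N$ is
$+1$. The unit disk bundle of $V$ and its boundary are then oriented, and so
is every transverse zero set of a section of $\pi^{\ast}L$ over either of them.
This defines the orientation of $\Sigma^7_n$. For these orientations the map
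$\Sigma^7_n\to\GM$, $[u,v]\mapsto[\rho_n(u),v]$, has the same degree $n$ as
$\rho_n$, in agreement with \cite{dpr}.

\bigskip

\section{The coboundary of $\Sigma^7_n$}
\label{cob}

Let $n\ge0$. Choose real numbers $0<a_1<\ldots<a_n<\frac12$ and a smooth
function $\chi:D^8\to[0,1]$ on the closed unit disk of $\H^2$ that depends
only on $\abs{u}$, equals $1$ for $\abs{u}\le\frac12$ and vanishes for
$\abs{u}=1$. Define
\begin{gather*}
  F:D^8\to\H^2,\quad F(u)=\prod_{j=1}^n\bigl(u-\chi(u)\,a_j\bigr),
\end{gather*}
with $F=1$ if $n=0$. All factors lie in the subalgebra generated by $1$ and
$u$, which is isomorphic to $\R$ or $\C$, so the product is unambiguous.

\begin{lem}
\label{poly}
The map $F$ is smooth and equivariant and restricts to $\rho_n$ on $\Sph^7$.
Its zeros are $a_1,\ldots,a_n$, and $dF_{a_j}=\lambda_j\id$ with a real number
$\lambda_j\neq0$.
\end{lem}

\begin{proof}
The first claims hold because $F$ is a real polynomial in $u$ and the
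invariant function $\chi$. If $F(u)=0$, then $u=\chi(u)a_j$ for some $j$.
This forces $\abs{u}<\frac12$ and hence $u=a_j$. For $\abs{u}<\frac12$ the
map $F$ is the polynomial $\prod_k(u-a_k)$. Expanding it in powers of
$x=u-a_j$ gives $F(a_j+x)=\lambda_jx+O(\abs{x}^2)$ with
$\lambda_j=\prod_{k\neq j}(a_j-a_k)$.
\end{proof}

We set $X^8_n=Q(F)$. Over a zero of $F$ the equation puts no condition on
$v$. Therefore the interior of $X^8_n$ contains the disjoint $4$-spheres
\begin{gather*}
  S_j=(\{a_j\}\times\Sph^7)/\Sph^3,\qquad j=1,\ldots,n.
\end{gather*}
The projection $\pi$ identifies each $S_j$ with $\Sph^4$, and we orient $S_j$
accordingly.

\begin{proof}[Proof of Proposition\,2]
Write $X=X^8_n$ and $U=X\smallsetminus\bigcup_j S_j$.

By Lemma\,\ref{conn} the section $s_F$ is transverse to zero along $U$, and
its restriction $s_{\rho_n}$ to the boundary is transverse as well. Along
$S_j$ the tangent bundle of the total space of $V$ splits as $TS_j\oplus V$.
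The derivative of $s_F$ vanishes on $TS_j$, and on $V$ it is the surjective
map $\lambda_j\varphi$ by Lemma\,\ref{poly}. Hence $X$ is a compact oriented
$8$-manifold with boundary $\Sigma^7_n$, and the normal bundle of $S_j$ in $X$
is $\ker(\lambda_j\varphi)=N$. Since $L$ has even rank, multiplication by
$\lambda_j$ preserves its orientation whatever the sign of $\lambda_j$.
So the normal bundle is $N$ as an oriented bundle, and
\begin{gather}
\label{inter}
  S_i\cdot S_j=\delta_{ij}.
\end{gather}

As the transverse zero set of a section of $\pi^{\ast}L$, the manifold $X$
satisfies
\begin{gather*}
  TX\oplus\pi^{\ast}L\;\approx\;\pi^{\ast}(T\Sph^4\oplus V).
\end{gather*}
Since $H^1(\Sph^4;\Z_2)=H^2(\Sph^4;\Z_2)=0$, it follows that $X$ is spin.
Since $T\Sph^4$ is stably trivial, $p_1(X)=\pi^{\ast}\bigl(p_1(V)-p_1(L)\bigr)$
in real cohomology. By Lemma\,\ref{pont} this class takes the value $\pm6$ on
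each $S_j$.

Finally, $U$ is the $\star$-quotient $Q(F\vert_Y)$ for
$Y=D^8\smallsetminus\{a_1,\ldots,a_n\}$. This set is $6$-connected, and hence
so is $U$ by Lemma\,\ref{conn}. With real coefficients we obtain the exact
sequence
\begin{gather*}
  0=H_4(U)\to H_4(X)\to H_4(X,U)\approx\bigoplus_{j=1}^n H_0(S_j)=\R^n,
\end{gather*}
where the isomorphism is given by excision and the Thom isomorphism. Thus
$\dim H_4(X)\le n$. By (\ref{inter}) the $n$ classes $[S_j]$ are linearly
independent, so they form a basis.
\end{proof}

\begin{proof}[Proof of Theorem\,1]
All $\Sigma^7_n$ are homotopy spheres by Corollary\,\ref{sphere}. Let $n\ge0$.
By Proposition\,2 the classes $[S_j]$ are an orthonormal basis for the
intersection form of $X^8_n$, and $p_1(X^8_n)$ is Poincar\'e dual to
$\sum_j\pm6\,[S_j]$. Hence $\sign(X^8_n)=n$ and $p_1^2[X^8_n]=36n$, and
(\ref{ek}) yields
\begin{gather*}
  \mu(\Sigma^7_n)=\frac{36n-4n}{896}=\frac{n}{28}.
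\end{gather*}
For negative indices, note that $u\mapsto u^{-1}=(\bar u_1,-u_2)$ is an
equivariant, orientation reversing diffeomorphism of $\Sph^7$ with
$\rho_n(u^{-1})=\rho_{-n}(u)$. So $[u,v]\mapsto[u^{-1},v]$ reverses the
orientation of the sphere bundle of $V$ and pulls $s_{\rho_n}$ back to
$s_{\rho_{-n}}$. It therefore restricts to an orientation reversing
diffeomorphism $\Sigma^7_{-n}\to\Sigma^7_n$, and
$\mu(\Sigma^7_{-n})=-\frac{n}{28}$.
\end{proof}

\begin{rem}
For $n=1$ one can take $F(u)=u$ instead. The coboundary is then the disk
bundle of $N$, which has Euler number $1$ and Pontryagin number $\pm6$.
This recovers the result of \cite{meyer} that $\GM$ is the Milnor sphere
of type $(2,-1)$, without the use of charts.
\end{rem}

\bigskip

\end{document}
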